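# The horospherical $p$-Minkowski problem without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the non-normalized horospherical $p$-Minkowski problem in $\mathbb H^{n+1}$ for every smooth positive datum and every $p<n$ except $p=-n$, where an obstruction is known. No evenness is assumed. For $p\ge n$ we find the exact solvability threshold, and for $p=-n$ we prove a degree criterion. For $0\le p<n$ we give necessary and sufficient conditions for a Borel measure to be a horospherical $p$-surface area measure.

## 1. Introduction

Let $n\ge1$. Let $\mathbb H=\mathbb H^{n+1}\subset\mathbb R^{n+1,1}$ be the hyperboloid, with points $X=(x,X^0)$ and origin $o=(0,1)$. For $z\in\mathbb S^n$ put $\hat z=(z,1)$ and
$$\varphi_X(z)=-\langle X,\hat z\rangle=X^0-x\cdot z .$$
The sets $\{X:\varphi_X(z)\le s\}$ are the closed horoballs centred at $z$. An *h-convex body* is a compact intersection $K$ of closed horoballs with nonempty interior. If $\varphi_K=\max_{X\in K}\varphi_X$, then $K=\{X:\varphi_X\le\varphi_K\}$.

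Almost every point of $\partial K$ has a unique supporting horoball, and the horospherical Gauss map sends the point to the centre of that horoball. Let $S_K$ be the push-forward of the area measure of $\partial K$ under this map. The *horospherical $p$-Minkowski problem* of Li and Xu [LX] asks which measures have the form
$$S_p(K)=\varphi_K^{-p}S_K .$$

Write $D,\Delta,d\sigma$ for the connection, Laplacian and measure of $\mathbb S^n$. Call a positive function $\varphi$ *admissible* if
$$A[\varphi]=D^2\varphi-\frac{|D\varphi|^2}{2\varphi}I+\frac12\Big(\varphi-\frac1\varphi\Big)I>0 .$$
For smooth $f>0$, the problem is the case $\gamma=1$ of
$$\varphi^{-p}\det A[\varphi]=\gamma f. \tag{1}$$
Here $\gamma>0$ is a constant, and a *solution* always means a smooth admissible one. Put
$$c_{n,p}=\sup_{s>1}s^{-p}\Big(\frac{s-s^{-1}}2\Big)^n,$$
which is finite exactly when $p\ge n$.

### Previous results

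* Li and Xu [LX] solved (1) for even $f$ and every $p$, with an undetermined factor $\gamma$. They also found a Kazdan–Warner obstruction at $p=-n$.
* Chen [C] obtained $\gamma=1$ for even $f$ and $-n\le p<n$.
* Hu, Li and Xu [HLX, Theorems 1.3 and 1.4] extended Chen's theorem, still for even $f$. They covered $p\ge n$ when $\max f<c_{n,p}$, and $-7\le p<-1$ when $n=1$.
* Li, Wan and Xu [LWX] treated even discrete measures, up to an undetermined factor.
* Li and Wan [LW] obtained existence results without evenness for $n=1$, $p=-1$.

To my knowledge, these are the best existence results available.

### New results

**Theorem A.** *Let $n\ge1$ and let $f$ be any smooth positive function on $\mathbb S^n$.*

*(a) If $p<n$ and $p\ne-n$, then (1) has a solution with $\gamma=1$. It can be chosen invariant under all orthogonal maps that preserve $f$.*

*(b) Let $p\ge n$, and define*
$$\gamma^*=\sup_\psi\ \min_{\mathbb S^n}\frac{\psi^{-p}\det A[\psi]}{f},$$
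*where $\psi$ runs over the smooth admissible functions. Then $c_{n,p}/\max f\le\gamma^*\le c_{n,p}/\min f$. For $p=n$, (1) is solvable if and only if $\gamma<\gamma^*$. For $p>n$, it is solvable if and only if $\gamma\le\gamma^*$, and it has at least two solutions when $\gamma<\gamma^*$.*

The range in (a) is optimal. For $p\ge n$, large data are excluded by (b). For $p=-n$, the function $f=2+z_1$ is excluded by Lemma 4 below.

The next theorem is a hyperbolic counterpart of Minkowski's existence theorem.

**Theorem B.** *Let $\mu$ be a nonzero finite Borel measure on $\mathbb S^n$, with total mass $|\mu|$.*

*(a) There is an h-convex body with $S_K=\mu$ if and only if either $\mu(\{z\})<\frac12|\mu|$ for every $z$, or $\mu$ consists of two atoms of equal mass.*

*(b) For $0<p<n$, there is an h-convex body with $S_p(K)=\mu$ if and only if $\mu$ is not concentrated at one point.*

*(c) For $p\ge n$, the equation $S_p(K)=\gamma\mu$ is solvable for all small $\gamma>0$ if and only if $\mu$ is not concentrated at one point.*

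For the critical exponent, define $W:\mathbb S^n\to\mathbb R^{n+1}$ by
$$W(z)=Df(z)-\Delta f(z)\,z .$$

**Theorem C.** *Let $p=-n$. Let the smooth positive function $f$ be invariant under a group $G\subset O(n+1)$, possibly trivial, and let $V\subset\mathbb R^{n+1}$ be the fixed subspace of $G$. Assume one of the following.*

*(i) $V=\{0\}$.*

*(ii) $n\ge2$, $W$ has no zero on $\mathbb S^n\cap V$, and $W:\mathbb S^n\cap V\to V\setminus\{0\}$ has nonzero degree.*

*Then (1) has a $G$-invariant solution with $\gamma=1$. In particular, a solution exists if $n\ge2$, $f$ is a Morse function, $\Delta f\neq0$ at its critical points, and*
$$\sum_{Df(z)=0,\ \Delta f(z)<0}(-1)^{\operatorname{ind}(z)}\ne(-1)^n. \tag{2}$$

The degree in (ii) is the Brouwer degree of any continuous extension to the unit ball of $V$. Theorems A(a) and C(i) together contain the main theorem of [C]. Condition (i) is the one used by Guan and Guan [GG] in Euclidean space. Condition (2) is familiar from the Nirenberg problem and its $\sigma_k$ version [BC, CGY, LNW].

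Without symmetry, the main difficulty is that solutions may drift to infinity. We prove a sharp integral inequality (Lemma 2), which shows that such a drift concentrates at least half of the area measure at one point. For $p\le-n/2$ we use a Kazdan–Warner identity instead. We then compute the degree by reduction to the family of geodesic balls, in the spirit of [CGY]. This avoids the uniqueness theorem for constant data at the given exponent $p$, on which [C] and [HLX] rely.

## 2. Geometry of h-convex bodies

At almost every $X\in\partial K$, the outer unit normal $\nu$ and the Gauss image $z$ satisfy
$$\varphi_X(z)=\varphi_K(z),\qquad X-\nu=\hat z/\varphi_K(z). \tag{3}$$
The ball $B(X,r)$ has $\varphi_{B(X,r)}=e^r\varphi_X$.

We use the following standard facts from [ACW, §5] and [LX, §2]. The admissible functions are the functions $\varphi_K$ of bodies with principal curvatures $\kappa_i>1$. For such a body, the point with Gauss image $z$ is
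$$X=\frac\varphi2(-z,1)+\frac{|D\varphi|^2+1}{2\varphi}(z,1)-(D\varphi,0). \tag{4}$$
The eigenvalues of $\varphi A[\varphi]$ are $(\kappa_i-1)^{-1}$, and
$$dS_K=\varphi^{-n}Q[\varphi]\,d\sigma,\qquad\text{where } Q[\varphi]=\det(\varphi A[\varphi]).$$

An isometry $T$ of $\mathbb H$ satisfies $T\hat z=\lambda(z)\widehat{\tau(z)}$, where $\lambda>0$ and $\tau$ is its boundary map. Then $\varphi_{T^{-1}K}=\lambda\cdot(\varphi_K\circ\tau)$ and $Q[\lambda\cdot(\varphi\circ\tau)]=Q[\varphi]\circ\tau$.

Throughout, $Z$ and $R$ denote the centre and radius of the unique smallest ball containing $K$. The next lemma is a form of the known roundness of h-convex bodies; compare [BM] and [LX, Lemma 7.2].

**Lemma 1.** *Every h-convex body satisfies*
$$(\cosh R)\,\varphi_Z\le\varphi_K\le e^R\varphi_Z,\qquad 4^{-n}\tanh^{2n}R\le\frac{|\partial K|}{|\mathbb S^n|e^{nR}}\le\tanh^nR .$$

*Proof.* We may assume $Z=o$. By minimality of $R$, the directions $\omega$ with $Y=((\sinh R)\,\omega,\cosh R)\in K$ do not lie in an open hemisphere. Given $z$, choose one with $\omega\cdot z\le0$. Then $\varphi_K(z)\ge\varphi_Y(z)\ge\cosh R$. The upper bound $\varphi_K\le e^R$ is clear.

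Thus $B(o,\log\cosh R)\subset K\subset B(o,R)$. Boundary area is monotone for nested convex bodies, since the nearest-point projection is 1-Lipschitz. Finally, $\sinh R\le e^R\tanh R$ and $\sinh(\log\cosh R)\ge\frac14e^R\tanh^2R$. ∎

Call a family of bodies *controlled* if $Z$ stays in a compact subset of $\mathbb H$ and $R$ stays in a compact subset of $(0,\infty)$. Say that a sequence $K_j$ *escapes to* $\theta\in\mathbb S^n$ if
$$Z_j=((\sinh d_j)\,\omega_j,\cosh d_j),\qquad d_j\to\infty,\quad\omega_j\to\theta .$$
In that case, writing $\varphi_j=\varphi_{K_j}$, Lemma 1 gives
$$\tfrac12\ell_j\le\frac{\varphi_j}{e^{R_j}\cosh d_j}\le\ell_j,\qquad \ell_j(z):=1-(\tanh d_j)\,\omega_j\cdot z\longrightarrow\tfrac12|z-\theta|^2, \tag{5}$$
and the convergence is uniform.

**Lemma 2.** *Let $K$ be an h-convex body, let $\eta\in\mathbb S^n$, and put $g(z)=|z-\eta|\,\varphi_K(z)^{-1/2}$. Then*
$$\int g\,dS_K\ge\tfrac12|\partial K|\max g .$$
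*If equality holds, $S_K$ is concentrated on $\eta$ and one other point.*

*Proof.* Let $\theta\ne\eta$ be a maximum point of $g$. For $X\in\mathbb H$ and $w\in\mathbb S^n$, the vector $e_w=\hat w/\varphi_X(w)-X$ is a unit tangent vector at $X$. Since $-2\langle\hat w,\hat w'\rangle=|w-w'|^2$, we have
$$|e_w-e_{w'}|^2=\frac{|w-w'|^2}{\varphi_X(w)\varphi_X(w')}.$$
Consider the vector field
$$\xi(X)=2\,\frac{\varphi_X(\eta)\hat\theta-\varphi_X(\theta)\hat\eta}{|\theta-\eta|^2}=2\,\frac{e_\theta-e_\eta}{|e_\theta-e_\eta|^2}.$$
The first expression is a skew-adjoint linear function of $X$, so $\xi$ is a Killing field. The second gives $\langle\xi,e_\eta\rangle=-1$.

By (3), $\nu=-e_z$ almost everywhere on $\partial K$. Hence
$$1-\langle\xi,\nu\rangle=\langle\xi,e_z-e_\eta\rangle\le2\frac{|e_z-e_\eta|}{|e_\theta-e_\eta|}=2\frac{|z-\eta|}{|\theta-\eta|}\sqrt{\frac{\varphi_X(\theta)}{\varphi_X(z)}}\le\frac{2g(z)}{g(\theta)} .$$
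The last step uses $\varphi_X(z)=\varphi_K(z)$ and $\varphi_X(\theta)\le\varphi_K(\theta)$. The divergence theorem gives $\int_{\partial K}\langle\xi,\nu\rangle=0$, so integration proves the inequality.

Equality forces $e_z$ to lie on the line through $e_\eta$ and $e_\theta$ almost everywhere. That line meets the unit sphere only at these two vectors, so $z\in\{\eta,\theta\}$. ∎

**Corollary 3.**

*(i) For every $\eta$ we have $S_K(\{\eta\})\le\frac12|\partial K|$. Equality implies that $S_K$ consists of two atoms of equal mass.*

*(ii) If $K_j$ escapes to $\theta$ and $S_{K_j}/|\partial K_j|$ converges weakly to $m$, then $m(\{\theta\})\ge\frac12$.*

*Proof.* Part (i) follows from Lemma 2 and $g(\eta)=0$.

For (ii), take $\eta$ antipodal to a minimum point of $\varphi_j$. Lemma 2 gives
$$\frac1{|\partial K_j|}\int\sqrt{\frac{\min\varphi_j}{\varphi_j}}\;dS_{K_j}\ge\frac12 .$$
The integrand is at most $1$. By (5), it tends to $0$ locally uniformly away from $\theta$. So every closed neighbourhood of $\theta$ has $m$-measure at least $\frac12$. ∎

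We also need the Kazdan–Warner identity of [LX]. Gradients on $\mathbb S^n$ are regarded as vectors in $\mathbb R^{n+1}$, so that
$$\int Du\,d\sigma=n\int u\,z\,d\sigma\qquad\text{for all }u\in C^1(\mathbb S^n). \tag{6}$$

**Lemma 4.** *Every admissible $\varphi\in C^3$ satisfies $\int\varphi^{-n}DQ[\varphi]\,d\sigma=0$.*

*Proof.* For $v\in\mathbb R^{n+1}$, the field $\xi=(X^0v,\,v\cdot x)$ is Killing. By (3) and (4), $\langle\xi,\nu\rangle=-v\cdot(z+D\varphi/\varphi)$. Therefore $\int(z+D\varphi/\varphi)\varphi^{-n}Q\,d\sigma=0$. Now apply (6) to $u=\varphi^{-n}Q$. ∎

## 3. A priori estimates

### 3.1. Higher derivatives

The following argument is that of [C]. It does not use symmetry.

**Lemma 5.** *Let $h$ range over a $C^\infty_{\rm loc}$-compact family of positive functions on $\mathbb S^n\times(0,\infty)$. Every controlled family of solutions of $(\det A[\varphi])^{1/n}=h(z,\varphi)$ is bounded in each $C^k$, and $\varphi$ and $A[\varphi]$ have uniform positive lower bounds.*

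*Proof.* Lemma 1 bounds $\varphi$ above and away from zero. As a maximum of uniformly Lipschitz functions $\varphi_X$, it has bounded gradient.

Let $\Phi=\det^{1/n}$. This function is concave, and $\mathcal T=\sum_i\Phi^{ii}\ge1$. Work at a maximum point of $H=\Delta\varphi$, and assume $H\ge1$ there. Since $A>0$, we have $|D^2\varphi|\le CH$. Commuting derivatives, and using $DH=0$ and $D^2H\le0$, we obtain
$$\Delta(D^2\varphi)\le CH\,I,\qquad \Delta\frac{|D\varphi|^2}{2\varphi}\ge\frac{|D^2\varphi|^2}{\varphi}-CH .$$
Concavity now gives
$$-CH\le\Delta\big(h(z,\varphi)\big)\le\Phi^{ij}\Delta A_{ij}\le\mathcal T\,(CH-C^{-1}H^2).$$
Hence $H\le C$ and $A\le CI$, and the equation gives $A\ge C^{-1}I$. The Evans–Krylov and Schauder estimates [GT] finish the proof. ∎

### 3.2. The centre and the radius

Fix $f$ and define
$$b_p(\varphi)=\int\varphi^{-n}D(f\varphi^{n+p})\,d\sigma\in\mathbb R^{n+1}.$$
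Equation (1) reads $Q[\varphi]=\gamma f\varphi^{n+p}$. By Lemma 4, every solution has $b_p(\varphi)=0$.

**Lemma 6.** *Let $p_j\to p\le-n/2$, and let $\varphi_j$ be admissible functions whose bodies escape to $\theta$. Then*
$$\frac{b_{p_j}(\varphi_j)}{\int\varphi_j^{p_j}d\sigma}\longrightarrow\frac n{|p|}\big(Df(\theta)-(n+p)f(\theta)\,\theta\big).$$
*The limit is nonzero if $p\neq-n$.*

*Proof.* For $p<0$, applying (6) to $f\varphi^p$ gives
$$b_p(\varphi)=\frac n{|p|}\int\varphi^p\big(Df-(n+p)fz\big)\,d\sigma .$$
Since $\int|z-\theta|^{2p}d\sigma=\infty$, Fatou's lemma gives $\int\ell_j^{p_j}d\sigma\to\infty$. On the other hand, $\ell_j^{p_j}$ stays bounded outside any neighbourhood of $\theta$. By (5), the probability measures proportional to $\varphi_j^{p_j}d\sigma$ converge to $\delta_\theta$. This gives the limit. The last assertion holds because $Df(\theta)\perp\theta$. ∎

**Lemma 7.** *Let $p$ range over a compact subset of $[-n/2,\infty)$. There is a constant $C$, independent of $\gamma>0$, such that every solution of (1) satisfies $d(o,Z)\le C$ and*
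$$C^{-1}\tanh^{2n}R\le\gamma\, e^{(p-n)R}\le C\tanh^nR. \tag{7}$$

*Proof.* Suppose that a sequence of solutions, with exponents $p_j\to p$, escapes to $\theta$. If $p=-n/2$, this contradicts Lemma 6.

Let $p>-n/2$. By (5), the density of $S_{K_j}/|\partial K_j|$ is at most $C\ell_j^{p_j}$. For large $j$ we have $\frac14|z-\omega_j|^2\le\ell_j\le2$, so these densities are bounded in $L^q$ for some $q>1$. Their weak limits therefore have no atoms, contradicting Corollary 3(ii).

So $Z$ is bounded. By Lemma 1, $|\partial K|=\gamma\int f\varphi^pd\sigma$ is then comparable to $\gamma e^{pR}\int f\,d\sigma$. The area bounds of Lemma 1 give (7). ∎

### 3.3. The critical exponent

**Lemma 8.** *Let $n\ge2$. Let $\varphi_j$ be smooth admissible functions whose bodies are controlled and have centre $Z=o$. Suppose that $k_j=Q[\varphi_j]$ is uniformly bounded and converges almost everywhere to a constant $c^n$, where $c>0$. Then a subsequence of $\varphi_j$ converges uniformly to a positive constant.*

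*Proof.* We drop the index $j$ where convenient. Put $U=\varphi A[\varphi]$ and $s=\nu^0$. The function $s$ is the normal derivative of $\cosh d(o,\cdot)$. It is uniformly bounded, and it is nonnegative because $o\in K$. By (3), on $\partial K$ we have
$$\nabla^2X^0=X^0I-s\,\mathrm{II}=\varphi^{-1}I-s(\mathrm{II}-I),$$
where $\mathrm{II}$ is the second fundamental form. The tensor $\mathrm{II}-I$ is Codazzi, so its cofactor tensor is divergence free. Contracting with this cofactor tensor, or with $I$, and integrating gives the Minkowski formulas
$$\int\varphi^{-n-1}\frac{\operatorname{tr}U}n\,d\sigma=\int s\varphi^{-n}d\sigma,\qquad \int k\varphi^{-n-1}d\sigma=\int sk\varphi^{-n}\frac{\operatorname{tr}U^{-1}}n\,d\sigma .$$
Since $\frac1n\operatorname{tr}U^{-1}\ge k^{-1/n}$, the second formula yields $\int s\varphi^{-n}d\sigma\le c\int\varphi^{-n-1}d\sigma+o(1)$. The first then gives
$$\int\varphi_j^{-n-1}\Big(\frac{\operatorname{tr}U_j}n-(\det U_j)^{1/n}\Big)d\sigma\le o(1).$$
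The integrand is nonnegative, so $\operatorname{tr}U_j\to nc$ in $L^1$, and almost everywhere along a subsequence. By the equality case of the arithmetic–geometric mean inequality, $U_j\to cI$ almost everywhere. Since $0<U_j\le(\operatorname{tr}U_j)I$, this convergence also holds in $L^1$.

Thus the trace-free part of $D^2\varphi_j$ tends to $0$ in $L^1$. The $\varphi_j$ are uniformly Lipschitz, so a subsequence converges uniformly to some $\varphi>0$. The trace-free Hessian of $\varphi$ vanishes as a distribution. Taking its divergence and using $n\ge2$ shows that $\Delta\varphi+n\varphi$ is constant. Hence $\varphi$ is a positive affine function, that is, $\varphi=\lambda\varphi_Y$ with $\lambda>0$ and $Y\in\mathbb H$.

Since $Z_j=o$, we have $\max\varphi_j\le\max(\varphi_j/\varphi_Y)$. In the limit $\max\varphi_Y\le1$, so $Y=o$. ∎

Applying Lemma 8 to a constant sequence recovers the following case of [LX, Theorem 8.1]:
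$$Q[\varphi]=1\iff\varphi=\beta_x:=\sqrt3\,\big(\sqrt{1+|x|^2}-x\cdot z\big)\ \text{ for some }x\in\mathbb R^{n+1}. \tag{8}$$
This also holds for $n=1$, since a closed curve of geodesic curvature $2$ is a circle.

**Lemma 9.** *Let $n\ge2$. Let $K_j$ escape to $\theta$, and suppose that $\varphi_j/\varphi_{Z_j}$ converges uniformly to a positive constant. If*
$$b_{-n}(\varphi_j)+s_jW(\omega_j)=0\qquad\text{with }s_j\ge0,$$
*then $W(\theta)=0$.*

*Proof.* Let $P_j$ be the probability measure proportional to $\varphi_{Z_j}^{-n}d\sigma$. After multiplying $s_j$ by a positive number, the hypothesis becomes
$$\int q_j\,Df\,dP_j+s_jW(\omega_j)=0, \tag{9}$$
where $\int q_j\,dP_j=1$ and $q_j\to1$ uniformly.

Write $z=\exp_{\omega_j}y$. The measure $P_j$ is rotationally symmetric in $y$. Up to normalization, its density is comparable to $(e^{-2d_j}+|y|^2)^{-n}$. Thus
$$\delta_j^2:=\int|y|^2dP_j\to0 .$$
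Since $n\ge2$, the function $|y|^{2-2n}$ is not integrable near $0$. So the probability measures $\delta_j^{-2}|y|^2P_j$ also concentrate at $y=0$, and $\int|y|^3dP_j=o(\delta_j^2)$.

The component of (9) orthogonal to $\omega_j$ gives $(1+s_j)Df(\omega_j)=O(\delta_j)$. In particular $Df(\theta)=0$. For the component along $\omega_j$, Taylor's formula gives
$$\omega_j\cdot Df(z)=-\sin|y|\;\partial_{|y|}f=-Df(\omega_j)\cdot y-D^2f(\omega_j)(y,y)+O(|y|^3).$$
By symmetry, $\int q_jy\,dP_j=\int(q_j-1)y\,dP_j=o(\delta_j)$. So the linear term contributes $o(\delta_j^2)$, and (9) yields
$$\big(\delta_j^2/n+s_j\big)\Delta f(\omega_j)=o(\delta_j^2).$$
Hence $\Delta f(\theta)=0$ as well. ∎

## 4. The degree

Fix a group $G\subset O(n+1)$ preserving $f$, with fixed subspace $V$, and fix $\alpha\in(0,1)$. Let $\mathcal B$ be the space of $G$-invariant $C^{4,\alpha}$ functions, and let $\mathcal A\subset\mathcal B$ be the open set of admissible ones. For $\varphi\in\mathcal A$, both $b_p(\varphi)$ and the spatial part of $Z$ lie in $V$.

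We consider operators
$$F[\varphi]=Q[\varphi]-h(z,\varphi)-a(\varphi)\cdot z .$$
Here $h$ is smooth and $G$-invariant, and $a$ is a smooth $V$-valued map on the positive invariant $C^1$ functions. Zeros of $F$ in $\mathcal A$ are smooth by elliptic regularity.

We define a degree by the device of Y. Y. Li [L]. Let $Q^{ij}=\partial Q/\partial\varphi_{ij}$ and
$$L_\varphi=(Q^{ij}D_iD_j-1)(\Delta-1).$$
By the maximum principle and Schauder theory, $L_\varphi:C^{4,\alpha}\to C^\alpha$ is invertible. It commutes with $G$. The expression $(\Delta-1)F[\varphi]-L_\varphi\varphi$ contains at most three derivatives of $\varphi$. So
$$\varphi\mapsto L_\varphi^{-1}(\Delta-1)F[\varphi]$$
has the same zeros as $F$, and near any compact subset of $\mathcal A$ it is a compact perturbation of the identity.

Suppose that $\mathcal O\subset\mathcal A$ is open and that the zero set of $F$ in $\mathcal O$ is compact. Define $\deg(F,\mathcal O)$ as the Leray–Schauder degree of the above map on a small neighbourhood of that zero set. It is invariant under homotopies whose zero set in $\mathcal O\times[0,1]$ is compact. If it is nonzero, $F$ has a zero in $\mathcal O$.

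Define a linear map $M_\varphi$ by
$$M_\varphi v=\int\varphi^{-n}D(v\cdot z)\,d\sigma=\int\varphi^{-n}\big(v-(v\cdot z)z\big)d\sigma .$$
It is symmetric and positive definite, and it preserves $V$.

**Lemma 10.** *Let $F_0[\varphi]=Q[\varphi]-1-a(\varphi)\cdot z$, and put $\bar a(x)=a(\beta_x)$ for $x\in V$. Suppose that $\bar a(x)\ne0$ for $|x|\ge\rho$, where $\rho>0$. Then*
$$\deg(F_0,\mathcal A)=\pm\deg\big(\bar a,\{x\in V:|x|<\rho\},0\big),$$
*where the Brouwer degree is $1$ if $V=\{0\}$.*

*Proof.* If $F_0[\varphi]=0$, Lemma 4 gives $M_\varphi a(\varphi)=0$, so $a(\varphi)=0$. By (8), the zeros of $F_0$ are exactly the $\beta_x$ with $x\in V$ and $\bar a(x)=0$.

Define the linear map $\Pi:\mathcal B\to V$ by
$$\Pi w=-\frac{n+1}{\sqrt3\,|\mathbb S^n|}\int w\,z\,d\sigma ,$$
so that $\Pi\beta_x=x$. Work in the open set $\{|\Pi\varphi|<\rho\}$, and subtract from $a$ a small regular value of $\bar a$. This changes neither degree. So we may assume that $N=\bar a'(x)$ is invertible at each zero.

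Let $J_x:V\to\mathcal B$ be the derivative of $x\mapsto\beta_x$. Then $\Pi J_x=I$. At a zero, the linearization of $F_0$ is
$$\mathcal L_{x,\Lambda}w=Q'[\beta_x]w-(\Lambda w)\cdot z,\qquad\text{where }\Lambda=a'(\beta_x),\quad\Lambda J_x=N .$$

We claim that $\mathcal L_{x,\Lambda}$ is injective for every $x\in V$ and every bounded linear $\Lambda:\mathcal B\to V$ with $\Lambda J_x$ invertible. Differentiating the identity of Lemma 4 at $\beta_x$, where $Q$ is constant, gives
$$\int\beta_x^{-n}D\big(Q'[\beta_x]w\big)\,d\sigma=0 .$$
So $\mathcal L_{x,\Lambda}w=0$ implies $\Lambda w=0$ and $Q'[\beta_x]w=0$. Now $Q'[\beta_0]=\sqrt3(\Delta+n)$, whose kernel is the tangent space to the family (8). The isometries of $\mathbb H$ act linearly on functions and transitively on this family, so the same is true at every $\beta_x$. Since $w$ is invariant, $w=J_xv$ with $v\in V$. Then $\Lambda J_xv=0$, so $w=0$. This proves the claim.

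Consequently the Leray–Schauder index of $L_{\beta_x}^{-1}(\Delta-1)\mathcal L_{x,\Lambda}$ is constant along paths of such pairs $(x,\Lambda)$. First deform $\Lambda$ linearly to $N\Pi$, and then move $x$ to $0$. Throughout, $\Lambda J_x=N$. We arrive at the operator
$$w\mapsto(\sqrt3\Delta-1)^{-1}\big(\sqrt3(\Delta+n)w-(N\Pi w)\cdot z\big).$$
It preserves the splitting $\mathcal B=\{v\cdot z:v\in V\}\oplus\ker\Pi$. On the first summand it is a fixed nonzero multiple of $N$. On the second it is independent of $N$. Its index is therefore $\epsilon\operatorname{sign}\det N$, with a sign $\epsilon$ that is the same for all zeros. Summing over the zeros proves the lemma. ∎

Write $F_{p,\gamma}[\varphi]=Q[\varphi]-\gamma f\varphi^{n+p}$.

**Proposition 11.** *Let $p\le-n/2$. If $p=-n$, assume (i) or (ii) of Theorem C. Then the zero set of $F_{p,\gamma}$ in $\mathcal A$ is compact, and $\deg(F_{p,\gamma},\mathcal A)\ne0$.*

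*Proof.* Absorb $\gamma$ into $f$. Put $a(\varphi)=M_\varphi^{-1}b_p(\varphi)$ and consider the homotopy
$$F_t[\varphi]=Q[\varphi]-tf\varphi^{n+p}-(1-t)\big(1+a(\varphi)\cdot z\big),\qquad0\le t\le1 .$$
At a zero, Lemma 4 gives $tb_p(\varphi)+(1-t)M_\varphi a(\varphi)=0$. Hence every zero satisfies
$$b_p(\varphi)=0,\qquad Q[\varphi]=tf\varphi^{n+p}+1-t, \tag{10}$$
and therefore
$$|\partial K|=\int\big(tf\varphi^p+(1-t)\varphi^{-n}\big)d\sigma. \tag{11}$$
We show that these zeros form a controlled family, and we compute the Brouwer degree of $x\mapsto b_p(\beta_x)$ on large balls in $V$.

*Case $p\ne-n$.* By (10) and Lemma 6, $Z$ is bounded. By (11), $|\partial K|$ is then comparable to $te^{pR}+(1-t)e^{-nR}$. Lemma 1 now keeps $R$ away from $0$ and $\infty$.

Lemma 6 also shows that $x\cdot b_p(\beta_x)$ has the sign of $-(n+p)$ for all large $|x|$. So the Brouwer degree is $\pm1$.

*Case $p=-n$.* The Poisson kernel $\varphi_Z^{-n}$ has integral $|\mathbb S^n|$ for every $Z$. By (11) and Lemma 1, $|\partial K|$ is comparable to $e^{-nR}$. So $R$ again stays away from $0$ and $\infty$. If $V=\{0\}$, then $Z=o$ and the Brouwer degree is $1$.

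Assume (ii), and suppose that zeros with parameters $t_j\to t$ escape to $\theta$. Then $\theta\in V$. Let $T_j$ be the hyperbolic translation taking $o$ to $Z_j$. Its boundary map satisfies $\tau_j(z)\to\theta$ for $z\neq-\theta$. The body $T_j^{-1}K_j$ has centre $o$ and function $\tilde\varphi_j=(\varphi_j/\varphi_{Z_j})\circ\tau_j$, and
$$Q[\tilde\varphi_j]=t_j\,f\circ\tau_j+1-t_j\longrightarrow tf(\theta)+1-t\qquad\text{a.e.}$$
By Lemma 8, a subsequence of $\varphi_j/\varphi_{Z_j}$ converges uniformly to a positive constant. Lemma 9, with $s_j=0$, gives $W(\theta)=0$, contrary to (ii). So $Z$ is bounded.

Applied to the functions $\beta_x$, Lemma 9 also shows that $b_{-n}(\beta_x)+sW(x/|x|)\ne0$ for all $s\ge0$ and all large $x\in V$. So the Brouwer degree equals the degree of $W$, which is nonzero.

In both cases, (10) and Lemma 5 show that the zero set of the homotopy is compact. Since $M_{\beta_x}$ is positive definite, $a(\beta_x)$ and $b_p(\beta_x)$ have the same Brouwer degree. Lemma 10 finishes the proof. ∎

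Call $\psi\in\mathcal A$ a *strict subsolution* for $(p,\gamma)$ if $\psi^{-p}\det A[\psi]>\gamma f$. In that case no solution $\varphi$ of (1) has $\min(\varphi-\psi)=0$. Indeed, at a touching point we would have $\varphi=\psi$ and $A[\varphi]\ge A[\psi]$, which contradicts (1).

**Proposition 12.** *Let $p>-n/2$, $\gamma>0$ and $\psi\in\mathcal A$. Put*
$$\mathcal O_\psi=\{\varphi\in\mathcal A:\min(\varphi-\psi)<0\}.$$
*Suppose that no zero of $F_{p,\gamma'}$ with $0<\gamma'\le\gamma$ has $\min(\varphi-\psi)=0$. Then $\deg(F_{p,\gamma},\mathcal O_\psi)\ne0$. In particular, this holds if $\psi$ is a strict subsolution for $(p,\gamma)$.*

*Proof.* Choose $\gamma_0\in(0,\gamma)$ so small that $\psi$ is a strict subsolution for $(p',\gamma_0)$ for all $p'\in[-n/2,p]$. By (7), we may also arrange that every zero of $F_{-n/2,\gamma_0}$ has smaller circumradius than the body of $\psi$. Such a zero cannot satisfy $\varphi\ge\psi$, so it lies in $\mathcal O_\psi$.

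Move the parameters along straight segments from $(p,\gamma)$ to $(p,\gamma_0)$, and then to $(-n/2,\gamma_0)$. No zero along this path has $\min(\varphi-\psi)=0$.

For the zeros in $\mathcal O_\psi$, Lemma 7 bounds $Z$. The inequality $\min\varphi\le\max\psi$ and Lemma 1 bound $R$ from above, and (7) keeps $R$ away from $0$. By Lemma 5, these zeros form a compact set. Therefore
$$\deg(F_{p,\gamma},\mathcal O_\psi)=\deg(F_{-n/2,\gamma_0},\mathcal O_\psi)=\deg(F_{-n/2,\gamma_0},\mathcal A),$$
which is nonzero by Proposition 11. ∎

## 5. Proofs of the theorems

### Proof of Theorem A

(a) Let $G$ be the group of all orthogonal maps preserving $f$. For $p\le-n/2$ with $p\ne-n$, apply Proposition 11. For $-n/2<p<n$, every large constant is a strict subsolution, and Proposition 12 applies.

(b) Take $G$ trivial. Constant test functions give $\gamma^*\ge c_{n,p}/\max f$. If an admissible $\psi$ has maximum $s$, then $0<A[\psi]\le\frac12(s-s^{-1})I$ at a maximum point. This gives $\gamma^*\le c_{n,p}/\min f$.

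If (1) is solvable, then $\gamma\le\gamma^*$ by definition. If $\gamma<\gamma^*$, there is a strict subsolution $\psi$, and Proposition 12 gives a solution in $\mathcal O_\psi$.

Let $p=n$. If $\varphi$ solves (1) and $s>1$, then
$$A[s\varphi]=sA[\varphi]+\frac{s-s^{-1}}{2\varphi}I>sA[\varphi].$$
So $s\varphi$ is a strict subsolution, which forces $\gamma<\gamma^*$.

Let $p>n$. By Lemmas 7 and 5, the solutions with $\gamma$ in a compact subset of $(0,\infty)$ form a compact set. Letting $\gamma\uparrow\gamma^*$ gives a solution at $\gamma^*$. Compactness also shows that $\deg(F_{p,\gamma},\mathcal A)$ is independent of $\gamma$. It equals $0$, since there are no solutions for $\gamma>\gamma^*$. For $\gamma<\gamma^*$ the degree on $\mathcal O_\psi$ is nonzero, so there is a second solution outside $\mathcal O_\psi$. ∎

### Proof of Theorem C

The first assertion follows from Proposition 11. For the second, take $G$ trivial. The hypotheses imply that $W$ has no zero. The fixed points of $W/|W|$ are the critical points of $f$ with $\Delta f<0$. At such a point the derivative of $W/|W|$ is $I+D^2f/|\Delta f|$, so the fixed point index is $(-1)^{n-\operatorname{ind}(z)}$. The Lefschetz formula gives
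$$\deg W=\sum_{Df(z)=0,\ \Delta f(z)<0}(-1)^{\operatorname{ind}(z)}-(-1)^n,$$
which is nonzero by (2). ∎

### Proof of Theorem B

All the necessity statements follow from Corollary 3(i). We prove sufficiency.

*Two equal atoms, $p=0$.* Let the atoms be at $\theta$ and $\eta$, and consider the lens
$$K_s=\{X:\varphi_X(\theta)\le s,\ \varphi_X(\eta)\le s\},\qquad s>\tfrac12|\theta-\eta| .$$
With $Y=(\hat\theta+\hat\eta)/|\theta-\eta|\in\mathbb H$, we have $\varphi_X(\theta)+\varphi_X(\eta)=|\theta-\eta|\cosh d(X,Y)$. So $K_s$ is compact, contains $Y$ in its interior, and shrinks to $Y$ as $s\downarrow\frac12|\theta-\eta|$. By reflection symmetry, $S_{K_s}$ consists of equal atoms at $\theta$ and $\eta$. Its total mass varies continuously from $0$ to $\infty$, so $S_{K_s}=\mu$ for some $s$.

In the remaining cases, choose smooth positive $f_j$ with $\mu_j=f_j\,d\sigma\to\mu$ weakly.

*Uniform estimates.* We claim that the centres of all solutions of (1) with data $\gamma f_j$ are bounded, uniformly in $j$ and $\gamma$. Otherwise there is a sequence of solutions escaping to some $\theta$. By Lemma 7, $j\to\infty$ along this sequence. Let $m$ be a weak limit of the normalized area measures. Corollary 3(ii) gives $m(\{\theta\})\ge\frac12$.

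If $p=0$, then $m=\mu/|\mu|$, contrary to the hypothesis. If $p>0$, then (5) gives
$$m\le\frac{2^p\,|z-\theta|^{2p}\,\mu}{\int|z-\theta|^{2p}d\mu}.$$
The denominator is positive because $\mu$ is not concentrated at $\theta$. So $m(\{\theta\})=0$, again a contradiction. This proves the claim.

The derivation of (7) used only the bound on $Z$ and the size of $\int f\,d\sigma$. So (7) also holds uniformly in $j$.

*Approximate solutions.* If $0\le p<n$, take $\gamma=1$. Theorem A gives bodies with $S_p(K_j)=\mu_j$. By the claim and (7), they form a controlled family.

Let $p\ge n$. A solution with $\min\varphi\le2$ has $R\le C$, by the claim and Lemma 1. If $\min\varphi=2$, then also $K\supset B(o,\log2)$, and (7) gives $\gamma\ge\gamma_1$ for some $\gamma_1>0$ independent of $j$. Fix $\gamma<\gamma_1$. Proposition 12, with $\psi=2$ and $G$ trivial, gives bodies with $S_p(K_j)=\gamma\mu_j$ and $\min\varphi_{K_j}<2$. Their radii are bounded above, and by (7) they are bounded away from $0$. So this family is controlled too.

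*Passage to the limit.* By Blaschke's selection theorem and Lemma 1, a subsequence of $K_j$ converges to a compact convex set $K$ with an interior point $Y$. Moreover $\varphi_{K_j}\to\varphi_K$ uniformly.

The set $K$ is h-convex. Indeed, suppose that $\varphi_X\le\varphi_K$. We have $\varphi_Y<\varphi_K$, and $X'\mapsto\varphi_{X'}(z)$ is convex along geodesics. So every $X'$ in the segment $(X,Y]$ satisfies $\varphi_{X'}<\varphi_K$, and hence lies in $K_j$ for large $j$. It follows that $X\in K$.

In the Klein model centred at $Y$, the $K_j$ are Euclidean convex bodies converging to $K$. Their gauge functions are convex and converge locally uniformly. So their radial functions converge uniformly, and the gradients of these converge boundedly almost everywhere. By (3), the Gauss image is a continuous function of position and normal. Dominated convergence in the radial parametrization gives $S_{K_j}\to S_K$ weakly.

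Therefore $S_p(K)=\gamma\mu$, with $\gamma=1$ when $p<n$. ∎

**Remarks.** If $\mu$ has finite support, then $K$ is the intersection of its supporting horoballs centred in that support. Otherwise an open part of $\partial K$ would lie in the interior of all of them, and its area would be carried outside the support. So Theorem B also answers [LWX, Problem 1.1], and [LWX, Problem 1.2] for $p\ge0$.

We do not address uniqueness, or singular measures for $p<0$. The conditions in Theorem C are sufficient and are not claimed to be necessary.
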